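\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Ch}{\mathcal C}
\newcommand{\I}{\mathcal I}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Partial data for a general nonlinearity]{Partial Data Inverse Problems for the Schr\"odinger Equation with a General Rough Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the equation $(i\p_t+\Delta+q(t,x))u+N(t,x,u)=0$, where $q$ is bounded and $N$ is an arbitrary nonlinearity, measurable in $(t,x)$ and Lipschitz in $u$. Inputs and outputs are confined to an arbitrary open part $\Gamma$ of the boundary. We show that these data determine $N$, at all amplitudes, at almost every point visible from $\Gamma$, and that they determine $q$ at those visible points where $N$ is not identically zero. This gives global uniqueness in convex domains, with no knowledge of the coefficients near the boundary. The reconstruction of $N$ is explicit, and it is H\"older stable under a H\"older a priori bound. The proof uses the backscattered harmonics of three pulses travelling along one ray.
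\end{abstract}

\section{Introduction}
We ask whether the whole constitutive law of a nonlinear medium, as a function of time, position and amplitude, can be identified from waves sent and recorded on a small piece of its boundary. Let $(M,g)$ be a connected smooth Riemannian manifold with boundary, of dimension $n\ge1$, and let $\Gamma\subset\p M$ be open and nonempty. We assume neither compactness nor completeness. The main example is $M=\Omega\cup\Gamma$, where $\Omega\subset\R^n$ is a domain, $\Gamma$ is a smooth open piece of $\p\Omega$, and the rest of $\p\Omega$ is arbitrary. For $T>0$ put
\[
Q:=(0,T)\times M,\qquad \Sigma:=(0,T)\times\p M,\qquad \Sigma^\sharp:=(0,T)\times\Gamma .
\]
We consider the problem
\begin{equation}\label{IBVP}
\left\{\begin{array}{rcll}
(i\p_t+\Delta+q(t,x))u+N(t,x,u)&=&0&\text{in }Q,\\
u&=&f&\text{on }\Sigma,\\
u&=&0&\text{on }\{0\}\times M.
\end{array}\right.
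\end{equation}
For $L>0$, let $\mathcal A_L$ be the set of pairs of complex valued functions $(q,N)$, measurable in $(t,x)$, such that for almost every $(t,x)$
\begin{equation}\label{class}
|q(t,x)|\le L,\qquad |N(t,x,z)-N(t,x,z')|\le L|z-z'|\quad(z,z'\in\C),
\end{equation}
and $N(t,x,z)=o(|z|)$ as $z\to0$. The last condition says that $qu$ is the linear part of the law.

By Proposition \ref{prop:wp}, the partial Dirichlet-to-Neumann (DN) map
\[
\Lambda_{q,N}:f\mapsto\p_\nu u|_{\Sigma^\sharp},\qquad f\in C_c^\infty(\Sigma^\sharp),
\]
is well defined. The inverse problem is to find $q$ and $N$ from $\Lambda_{q,N}$.

\subsection{Main results}
A \emph{channel} is an open subset $\Ch$ of $M$ with coordinates
\[
\Ch=\{(r,y):\ y\in B,\ b(y)\le r<\ell\},\qquad g=dr^2+g_r(y,dy),\qquad \{r=b(y)\}\subset\Gamma.
\]
Here $B\subset\R^{n-1}$ is an open ball, $b\in C^\infty(\overline B)$ and $\max b<\ell<\infty$. When $n=1$ the variable $y$ is absent. The \emph{visible set} $M_\Gamma$ is the open set of interior points of $M$ that lie in some channel. For a Euclidean domain it contains every point that is reached by a segment in $\Omega$ issuing transversally from $\Gamma$.

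\begin{theorem}[Uniqueness on the visible set]\label{thm:visible}
Let $(q_j,N_j)\in\mathcal A_L$, $j=1,2$, and suppose that $\Lambda_{q_1,N_1}f=\Lambda_{q_2,N_2}f$ for all $f\in C_c^\infty(\Sigma^\sharp)$. Then, for almost every $(t,x)\in(0,T)\times M_\Gamma$,
\begin{enumerate}
\item[(i)] $N_1(t,x,z)=N_2(t,x,z)$ for all $z\in\C$;
\item[(ii)] $q_1(t,x)=q_2(t,x)$, unless $N_1(t,x,\cdot)\equiv0$.
\end{enumerate}
If the functions $N_j(t,x,\cdot)$ are real analytic on $\C=\R^2$, it is enough to assume equality of the DN maps for $\|f\|_{L^\infty}<\lambda$, where $\lambda>0$ is arbitrarily small.
\end{theorem}

Part (i) comes from the reconstruction formula \eqref{formula}, which uses no information on $q$ or on the part of $M$ outside one channel.

\begin{theorem}[Stability estimate]\label{thm:stability}
Let $(q_j,N_j)\in\mathcal A_L$, $j=1,2$. Assume that $|N_j(t,x,z)|\le L|z|^2$ and that, for some $\vartheta\in(0,1]$,
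\[
|N_j(t,x,z)-N_j(t',x',z)|\le L|z|\big(|t-t'|+\operatorname{dist}(x,x')\big)^\vartheta .
\]
Suppose that for an integer $\sigma\ge0$ and some $\varepsilon>0$,
\[
|\langle\Lambda_{q_1,N_1}f-\Lambda_{q_2,N_2}f,f_0\rangle|\le\varepsilon\|f\|_{C^\sigma}\|f_0\|_{C^\sigma}\qquad\text{for all }f,f_0\in C_c^\infty(\Sigma^\sharp).
\]
Then for every compact $K\subset(0,T)\times M_\Gamma$ and every $A\ge1$,
\[
\sup_{(t,x)\in K,\ |z|\le A}|N_1(t,x,z)-N_2(t,x,z)|\le C\varepsilon^\mu .
\]
Here $\mu>0$ depends only on $n,\sigma,\vartheta$, and $C$ depends only on $M,g,\Gamma,T,K,A,L,\sigma,\vartheta$.
\end{theorem}

The potentials in Theorem \ref{thm:stability} are unknown and merely bounded.

\begin{theorem}[Global uniqueness]\label{thm:global}
Under the hypotheses of Theorem \ref{thm:visible}, conclusions {\rm(i)} and {\rm(ii)} hold almost everywhere in $Q$ in each of the following cases:
\begin{enumerate}
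\item[(a)] $\Omega\subset\R^n$ is convex, possibly unbounded, and $\Gamma$ is arbitrary;
\item[(b)] $M$ is compact with strictly convex boundary, and $\Gamma$ is arbitrary;
\item[(c)] $M$ is any compact manifold with boundary, and $\Gamma=\p M$.
\end{enumerate}
In case {\rm(a)}, suppose in addition that $n\ge2$, that $\Omega$ is bounded and strictly convex, and that $N_1(t,x,\cdot)\not\equiv0$ for almost every $(t,x)\in(0,T)\times\mathcal O$, where $\mathcal O\subset\Omega$ is a neighborhood of $\p\Omega$. Then $q_1=q_2$ almost everywhere in $Q$.
\end{theorem}

No simplicity or nontrapping condition is imposed in (b) and (c). The last assertion says that a thin nonlinear layer of unknown composition reveals the linear potential in the whole domain.

\medskip
The class $\mathcal A_L$ contains the saturable laws of nonlinear optics, such as $\beta|u|^2u/(1+|u|^2/u_*^2)$, with bounded measurable $\beta(t,x)$ and $u_*(t,x)>0$. It also contains laws with thresholds or kinks, and every power law that is continued in a Lipschitz way at large amplitudes. The results have two limits. First, pure powers such as $\beta u^2$ are not globally Lipschitz and are not covered. Second, we claim nothing outside $M_\Gamma$, and nothing about $q$ in a purely linear medium.

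\medskip
For the linear dynamical Schr\"odinger equation, time-dependent potentials were determined from the full DN map by Eskin \cite{Eskin}, with H\"older stability in \cite{KS,KT}. Neumann data on an arbitrary open set suffice when the coefficients are known near the boundary \cite{BB}. For the stationary equation, uniqueness of a smooth metric from one boundary patch is the subject of the recent preprint \cite{OAI}.

For nonlinear Schr\"odinger equations, the available results rely on the higher order linearization of \cite{KLU}. Source-to-solution data were treated in \cite{LOST}, and full boundary data in \cite{KNV}. Our starting point is the work of Lai, Lu and Zhou \cite{LLZ} on $N=\beta u^2$ in a convex domain, with smooth $\beta$ and known $q$. They recover $\beta$ at points lying on three suitable lines that begin and end in $\Gamma$. They also obtain logarithmic stability when $\beta$ is known near the boundary. Magnetic potentials, other polynomial or analytic nonlinearities, and systems were then considered in \cite{LUY,KLV,AZ}. The global partial data theorems in these papers assume regular coefficients which are known near the boundary, or near its inaccessible part. Higher order linearization at zero sees only the Taylor series of $N$, and it is not available under \eqref{class}.

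Nonlinearities of general form have been recovered in parabolic and elliptic equations \cite{Isakov,IS,KU,JNS}. For Schr\"odinger equations, a nonlinearity independent of $(t,x)$ is determined by the scattering map \cite{KMV}, and high velocity scattering was used for a variable coefficient in \cite{MZ}. The closest work in method is that of S\'a Barreto and Stefanov \cite{SBS}. They probe a smooth semilinear wave equation with oscillating waves of amplitude one, and read X-ray transforms of the nonlinearity from the transmitted harmonics.

Our proof uses reflected harmonics. We send three pulses along one ray, with wave numbers $1/h$, $2/h$ and $3/h$, timed to meet at a point $p$. For every large integer $R$, certain harmonics of their sum solve the dispersion relation with wave number $-R/h$. These harmonics return to $\Gamma$ before the pulses leave the channel. They carry the Fourier transform of $z\mapsto N(t,p,z)$ away from the origin, and a Liouville theorem then gives $N$. All estimates are in $L^2$, which is why no regularity is needed.

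Resonances between several phases belong to weakly nonlinear geometric optics, see \cite{CDS}. Selecting a harmonic by averaging over the input phases is the phase cycling of spectroscopy \cite{BKE}. Reading truncated ray integrals of $q$ from the second term of a nonlinear interaction is an idea of Feizmohammadi and Oksanen \cite{FO} for wave equations.

\medskip
Section \ref{sec:wp} treats the direct problem. We recover $N$ in Section \ref{sec:N} and $q$ in Section \ref{sec:q}. Theorems \ref{thm:stability} and \ref{thm:global} are proved in Section \ref{sec:stab}.

\section{Well-posedness of the Dirichlet problem}\label{sec:wp}

\subsection{Notations}
We write $P:=i\p_t+\Delta$ and $F(t,x,z):=q(t,x)z+N(t,x,z)$. Thus $F$ is $2L$-Lipschitz in $z$ and vanishes at $z=0$. The group $e^{it\Delta}$ on $L^2(M)$ is generated by the Friedrichs extension of $\Delta$ from smooth functions with compact support in the interior. For a Euclidean domain this imposes the Dirichlet condition on all of $\p\Omega$. The Duhamel operator and its adjoint are
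\[
\mathcal GS(t):=i\int_0^te^{i(t-t')\Delta}S(t')\,dt',\qquad \mathcal G^*S(t)=-i\int_t^Te^{i(t-t')\Delta}S(t')\,dt'.
\]
If $W\in C_c^\infty([0,T]\times M)$ vanishes on $\Sigma$, then $W(t)$ lies in the domain of $\Delta$. Hence
\begin{equation}\label{duhamel}
W=-\mathcal GPW\ \text{ if }W(0)=0,\qquad W=-\mathcal G^*PW\ \text{ if }W(T)=0.
\end{equation}
For $f\in C_c^\infty(\Sigma^\sharp)$, let $\tilde f\in C_c^\infty(Q)$ be equal to $f$ on $\Sigma$. The forward and backward free solutions with boundary value $f$ are
\[
U^f:=\tilde f+\mathcal GP\tilde f,\qquad V^f:=\tilde f+\mathcal G^*P\tilde f .
\]
By \eqref{duhamel}, they do not depend on the choice of $\tilde f$.

\subsection{Well-posedness}
A solution of \eqref{IBVP} is a function $u\in C([0,T];L^2(M))$ such that $u=U^f+\mathcal GF(u)$. Its normal derivative is defined by Green's formula: for $f_0\in C_c^\infty(\Sigma^\sharp)$,
\begin{equation}\label{DN}
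\langle\Lambda_{q,N}f,f_0\rangle:=\int_\Sigma f\,\overline{\p_\nu\tilde f_0}-\int_Q\Big(u\,\overline{P\tilde f_0}+F(u)\overline{\tilde f_0}\Big).
\end{equation}
This equals $\int_\Sigma\p_\nu u\,\overline{f_0}$ when $u$ is smooth.

\begin{proposition}\label{prop:wp}
For $(q,N)\in\mathcal A_L$ and $f\in C_c^\infty(\Sigma^\sharp)$, problem \eqref{IBVP} has a unique solution $u$. The expression \eqref{DN} is independent of the extension $\tilde f_0$, and
\begin{equation}\label{identity}
\langle\Lambda_{q,N}f-\Lambda_{0,0}f,f_0\rangle=-\int_QF(u)\,\overline{V^{f_0}}.
\end{equation}
\end{proposition}
\begin{proof}
The map $u\mapsto U^f+\mathcal GF(u)$ is a contraction for the norm $\sup_te^{-4Lt}\|u(t)\|_{L^2}$. Next,
\[
\int_Q(u-U^f)\overline{P\tilde f_0}=\int_QF(u)\overline{\mathcal G^*P\tilde f_0}=\int_QF(u)\overline{(V^{f_0}-\tilde f_0)},
\]
which gives \eqref{identity}. Finally, if $\tilde f_0$ vanishes on $\Sigma$, then \eqref{duhamel} and Green's formula give
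\[
\int_QU^f\overline{P\tilde f_0}=\int_Q\Big(\tilde f\,\overline{P\tilde f_0}-P\tilde f\,\overline{\tilde f_0}\Big)=\int_\Sigma f\,\overline{\p_\nu\tilde f_0}.
\]
So $\Lambda_{0,0}$ is independent of the extension, and by \eqref{identity} so is $\Lambda_{q,N}$.
\end{proof}

\section{Proof of Theorem \ref{thm:visible}: the nonlinearity}\label{sec:N}

\subsection{Geometrical optics solutions}
Fix a channel $\Ch$, an interior point $p\in\Ch$ and a time $t_0\in(0,T)$. Put $\kappa:=(\det g_r)^{-1/4}$, so that the volume form is $\kappa^{-2}dr\,dy$. After translating the coordinates and dilating $y$, we may assume that $p=(0,0)$ and $\kappa(p)=1$. Let $d:=1+\max|b|$, and fix an integer
\[
R\ge\max\{7,\,12d/\ell\}.
\]
For small $h>0$ we use the time variable $s$ given by $t=t_0+hs$, on the interval $I:=[-d,d/R]$. We put
\[
P_h:=i\p_s+h\Delta=hP,\qquad GS(s):=i\int_{-d}^se^{ih(s-s')\Delta}S(s')\,ds',
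\]
and $F^h(s,x,z):=F(t_0+hs,x,z)$, and similarly for $q^h$ and $N^h$. From now on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, applied to functions of $(s,x)$, refer to $L^2(I\times M)$. So do the symbols $O$ and $o$. The operator $G$ is bounded on this space uniformly in $h$, and \eqref{duhamel} holds for $G$ and $P_h$.

Define the wave numbers and phases
\[
(\lambda_0,\lambda_1,\lambda_2,\lambda_3):=(-R,1,2,3),\qquad \Phi_j:=\lambda_jr-\lambda_j^2s .
\]
Since $|\nabla r|=1$ and $\Delta r=-2\kappa^{-1}\p_r\kappa$, every smooth function $c(s,r,y)$ satisfies
\begin{equation}\label{WKB}
P_h\big(e^{i\Phi_j/h}\kappa c\big)=e^{i\Phi_j/h}\big(i\kappa(\p_s+2\lambda_j\p_r)c+h\Delta(\kappa c)\big).
\end{equation}

Let $\delta\in(0,1)$ be so small that $(2R+7)\delta<\ell$, that $\{|y|\le\delta\}\subset B$, and that $b(y)<-(2R+7)\delta$ for $|y|\le\delta$. Let $a(r,y)$ be smooth, with compact support in the box $\{|r|<\delta,\ |y|<\delta\}$, and with $0\le a\le1=\max a$. Set
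\[
a_j:=a(r-2\lambda_js,y),\qquad v_j:=e^{i\Phi_j/h}\kappa a_j .
\]
We consider $v_1,v_2,v_3$ for $s\in I$, and $v_0$ for $s\in I_+:=[-\delta,d/R]$. The choices of $R$ and $\delta$ give the following properties.
\begin{itemize}
\item On these intervals each $v_j$ has compact support in $\Ch$, so it extends by zero to a smooth function on $M$.
\item The functions $v_1,v_2,v_3$ vanish near $s=-d$, and vanish on $\p M$ for $s\ge-\delta$. The function $v_0$ vanishes near $s=d/R$, and vanishes on $\p M$ for $s\le\delta$.
\item The supports of $v_1,v_2,v_3$ are pairwise disjoint when $|s|\ge\delta$.
\end{itemize}
In particular, the boundary values $f_j:=v_j|_{\p M}$, extended by zero to all other times, belong to $C_c^\infty(\Sigma^\sharp)$.

For $\alpha\in\C^3$ put $f_\alpha:=\sum_{j=1}^3\alpha_jf_j$ and $v_\alpha:=\sum_{j=1}^3\alpha_jv_j$. Let $u_\alpha$ solve \eqref{IBVP} with $f=f_\alpha$, and put $U_0:=V^{f_0}$.

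\begin{lemma}\label{lem:GO}
Let $h$ be small, with $h\|a\|_{C^2}\le1$. On $I\times M$ we have $u_\alpha=v_\alpha+w_\alpha$, where
\begin{equation}\label{w}
w_\alpha=hG\Big(\sum_{j=1}^3\alpha_je^{i\Phi_j/h}\Delta(\kappa a_j)+F^h(u_\alpha)\Big).
\end{equation}
The remainder vanishes for $\alpha=0$, and
\[
\|w_\alpha-w_{\alpha'}\|\le Ch\|a\|_{C^2}|\alpha-\alpha'|,\qquad \|U_0\|\le C,\qquad \|U_0-v_0\|_{L^2(I_+\times M)}\le Ch\|a\|_{C^2}.
\]
The constant $C$ is independent of $h,\delta,a,\alpha,\alpha'$.
\end{lemma}
\begin{proof}
We have $U^{f_j}=v_j+GP_hv_j$ on $I$ and $u_\alpha=U^{f_\alpha}+hGF^h(u_\alpha)$. By \eqref{WKB}, $P_hv_j=he^{i\Phi_j/h}\Delta(\kappa a_j)$, which gives \eqref{w}. For small $h$ the map $u\mapsto hGF^h(u)$ is a contraction. Hence $\|u_\alpha-u_{\alpha'}\|\le C|\alpha-\alpha'|$, and \eqref{w} gives the first estimate. Similarly, $U_0=v_0+G^*P_hv_0$ on $I_+$. For $s\le-\delta$ the function $U_0$ evolves by the unitary group.
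\end{proof}

\subsection{Resonant weights}
We will average the data over $\alpha$. Call a Schwartz function $\phi$ on $\C^3$ an \emph{admissible weight} if
\begin{align}
&\int_\C\phi\,d\alpha_j=0,\qquad j=1,2,3,\label{W1}\\
&\phi(e^{i\Phi_1}\alpha_1,e^{i\Phi_2}\alpha_2,e^{i\Phi_3}\alpha_3)=e^{-i\Phi_0}\phi(\alpha)\qquad\text{for all }(r,s)\in\R^2.\label{W2}
\end{align}
We put $\|\phi\|_*:=\int|\alpha||\phi|\,d\alpha$. For a continuous function $H$ on $\C$ of polynomial growth, and for $c\in\C^3$, define
\[
\E_\phi[H](c):=\int_{\C^3}H(c_1\alpha_1+c_2\alpha_2+c_3\alpha_3)\,\phi(\alpha)\,d\alpha .
\]
By \eqref{W1}, this vanishes if some $c_j=0$, and also if $H$ is linear. By \eqref{W2} and a change of variables,
\begin{equation}\label{echo}
\int F^h(v_\alpha)\phi(\alpha)\,d\alpha=e^{i\Phi_0/h}\,\E_\phi[N^h(s,x,\cdot)](\kappa a_1,\kappa a_2,\kappa a_3).
\end{equation}
The right-hand side has the phase of the returning wave $v_0$, and it is supported in $|s|\le\delta$.

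If $\tau$ is an invertible diagonal complex matrix, then $\phi_\tau(\alpha):=|\det\tau|^{-2}\phi(\tau^{-1}\alpha)$ is again admissible, and
\begin{equation}\label{dilate}
\E_{\phi_\tau}[H](c)=\E_\phi[H](\tau c).
\end{equation}

We use the Fourier transform with kernel $e^{-i\operatorname{Re}(\alpha\cdot\bar\zeta)}$. Let $\mathcal Z$ be the set of Schwartz functions $\chi$ on $\C$ with $\hat\chi\in C_c^\infty(\C\setminus\{0\})$. We say that $\chi$ has \emph{index} $m\in\mathbb Z$ if $\chi(e^{i\theta}z)=e^{-im\theta}\chi(z)$. We say that $\phi$ has index $k\in\mathbb Z^3$ if it has index $k_j$ in each variable $\alpha_j$. The Fourier transform preserves the index.

The integers
\[
k_1=\tfrac12R(R+5),\qquad k_2=-R(R+4),\qquad k_3=\tfrac12R(R+3)
\]
satisfy the resonance relations
\begin{equation}\label{res}
\sum k_j=0,\qquad \sum jk_j=-R,\qquad\sum j^2k_j=R^2 .
\end{equation}
Fix $\gamma\in C_c^\infty(0,\infty)$ equal to $1$ near $1$. For $\chi\in\mathcal Z$, write $\omega_j=\zeta_j/|\zeta_j|$ and define $\phi$ by
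\begin{equation}\label{weight}
\hat\phi(\zeta):=\gamma\Big(\frac{|\zeta_1|}{|\zeta_3|}\Big)\gamma\Big(\frac{|\zeta_2|}{|\zeta_3|}\Big)\,\omega_1^{-k_1}\omega_2^{-k_2}\omega_3^{-k_3}\,\hat\chi\big(\omega_1^3\omega_2^{-3}\zeta_3\big).
\end{equation}

\begin{lemma}\label{lem:weight}
The weight \eqref{weight} is admissible. With $\mathbf1=(1,1,1)$, it satisfies
\[
\E_\phi[H](\mathbf1)=\int_\C H\chi\,dz .
\]
If $\chi$ has index $m$, then $\phi$ has index $k+m(3,-3,1)$.
\end{lemma}
\begin{proof}
The function $\hat\phi$ is smooth, with compact support in $(\C\setminus\{0\})^3$. This gives \eqref{W1}. We have $3\Phi_1-3\Phi_2+\Phi_3=0$, and $\sum k_j\Phi_j=\Phi_0$ by \eqref{res}. So $\hat\phi$ satisfies \eqref{W2}, and hence so does $\phi$.

For $c\ne0$, pushing $\phi$ forward by the map $\alpha\mapsto\sum c_j\alpha_j$ gives
\begin{equation}\label{push}
\E_\phi[H](c)=\int_\C H\chi_c\,dz,\qquad\text{where }\ \hat\chi_c(\zeta)=\hat\phi(\bar c_1\zeta,\bar c_2\zeta,\bar c_3\zeta).
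\end{equation}
Since $\sum k_j=0$, we have $\hat\phi(\zeta,\zeta,\zeta)=\hat\chi(\zeta)$. The last claim is read off from \eqref{weight}.
\end{proof}

\begin{lemma}\label{lem:Liouville}
Let $H:\C\to\C$ be Lipschitz, with $H(z)=o(|z|)$ as $z\to0$ and $H\not\equiv0$. Then $\int H\chi\,dz\ne0$ for some $\chi\in\mathcal Z$ that has an index.
\end{lemma}
\begin{proof}
The angular Fourier series of any $\chi\in\mathcal Z$ converges in the Schwartz topology, and its terms lie in $\mathcal Z$. If the claim fails, then $\hat H$ is therefore supported at the origin. So $H$ is a polynomial in $z$ and $\bar z$. Being Lipschitz, it is affine. Being $o(|z|)$, it is zero.
\end{proof}

\subsection{An integral identity}
For an admissible weight $\phi$, the number
\[
\mathcal D_h(\phi):=-\frac1h\int_{\C^3}\langle\Lambda_{q,N}f_\alpha,f_0\rangle\,\phi(\alpha)\,d\alpha
\]
is determined by the data. We compare it with
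\[
J_h(\phi):=\int_{|s|<\delta}\int_\Ch\E_\phi[N^h(s,x,\cdot)](\kappa a_1,\kappa a_2,\kappa a_3)\,a_0\kappa^{-1}\,dr\,dy\,ds .
\]

\begin{proposition}\label{prop:first}
Under the assumptions of Lemma \ref{lem:GO},
\[
|\mathcal D_h(\phi)-J_h(\phi)|\le Ch\|a\|_{C^2}\|\phi\|_* .
\]
\end{proposition}
\begin{proof}
The term $\Lambda_{0,0}f_\alpha$ is linear in $\alpha$, so it is removed by \eqref{W1}. Also $u_\alpha=0$ for $s\le-d$, and $U_0=0$ for $s\ge d/R$. Thus \eqref{identity} gives
\begin{equation}\label{D}
\mathcal D_h(\phi)=\Big\langle\int F^h(u_\alpha)\phi\,d\alpha,\ U_0\Big\rangle .
\end{equation}
By Lemma \ref{lem:GO}, we may replace $u_\alpha$ by $v_\alpha$ within the stated error. We then use \eqref{echo}. Since that function is supported in $|s|\le\delta$, we may also replace $U_0$ by $v_0$. The phases cancel, and what remains is $J_h(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:visible}(i)}
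Let $X$ be the separable Banach space of continuous functions $H$ on $\C$ with $H(z)=o(|z|^2)$ at infinity, normed by $\sup|H(z)|/(1+|z|^2)$. The map $(t,x)\mapsto N(t,x,\cdot)$ is bounded and measurable with values in $X$.

Call $t_0$ \emph{regular} if, for every compact $K\subset M$, it is a Lebesgue point of
\[
t\mapsto(q(t,\cdot),N(t,\cdot,\cdot))\in L^2(K;\C\times X).
\]
By the differentiation theorem for Bochner integrals, almost every $t_0$ is regular. At such a time $q^h$ and $N^h$ converge, in $L^2(I\times K;\C\times X)$, to their values at $t_0$. When two media are compared, we require regularity for both.

Define the interaction region
\[
D_\delta:=\{(s,r,y):\ |y|<\delta,\ |r-2\lambda_js|<\delta\text{ for }j=0,1,2,3\}.
\]
Its measure is $|D_\delta|=\delta^{n+1}|D_1|>0$. We write $a\to1$ for a sequence of cut-offs converging pointwise to the indicator function of the box.

\begin{lemma}\label{lem:local}
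Let $t_0$ be regular. Let $x\mapsto\psi_x$ be a bounded measurable map into a finite dimensional space of admissible weights. Define $J_h(\psi)$ as above, using the weight $\psi_x$ at the point $x$. If $p$ is a Lebesgue point of $x\mapsto(N(t_0,x,\cdot),\psi_x)$, then
\[
\lim_{\delta\to0}\ \lim_{a\to1}\ \lim_{h\to0}\ \frac{J_h(\psi)}{|D_\delta|}=\E_{\psi_p}[N(t_0,p,\cdot)](\mathbf1).
\]
\end{lemma}
\begin{proof}
The quantity $\E_\psi[H](c)$ is a bounded bilinear form in $\psi$ and $H\in X$, and it is continuous in $c$. The limit $h\to0$ therefore replaces $N^h$ by $N(t_0,\cdot,\cdot)$. Since $\E_\psi[H](c)=0$ when some $c_j=0$, dominated convergence shows that the limit $a\to1$ of the integral is
\[
\int_{D_\delta}\E_{\psi_x}[N(t_0,x,\cdot)](\kappa,\kappa,\kappa)\,\kappa^{-1}\,dr\,dy\,ds .
\]
Finally, $D_\delta\subset\{|s|<\delta,\ |r|<3\delta,\ |y|<\delta\}$ and $\kappa(p)=1$. The Lebesgue property at $p$ gives the last limit.
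\end{proof}

Let $t_0$ be regular and let $p\in M_\Gamma$ be a Lebesgue point of $N(t_0,\cdot,\cdot)$. For every $\chi\in\mathcal Z$, with $\phi$ given by \eqref{weight}, Proposition \ref{prop:first} and Lemmas \ref{lem:weight} and \ref{lem:local} yield the reconstruction formula
\begin{equation}\label{formula}
\int_\C N(t_0,p,z)\chi(z)\,dz=\lim_{\delta\to0}\ \lim_{a\to1}\ \lim_{h\to0}\ \frac{\mathcal D_h(\phi)}{|D_\delta|}.
\end{equation}
The exceptional set of points $(t_0,p)$ is null and does not depend on $\chi$. If two media have the same DN map, the right-hand sides of \eqref{formula} agree. Lemma \ref{lem:Liouville}, applied to $H=(N_1-N_2)(t_0,p,\cdot)$, then proves (i). \qed

\section{Proof of Theorem \ref{thm:visible}: the potential}\label{sec:q}
Assume that the two DN maps agree. Fix a channel $\Ch$ and a regular time $t_0$. By part (i), $N_1=N_2=:N$ almost everywhere on $(0,T)\times\Ch$. In this section we put
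\[
q:=(q_1-q_2)1_\Ch,\qquad \I(r,y):=\int_{b(y)}^rq(t_0,r',y)\,dr',
\]
and $\I:=0$ outside $\Ch$. The function $\I$ is bounded. We will show that it vanishes where the medium is nonlinear. Until the last step, $p$, $R$, $\delta$ and $a$ are fixed and $h\to0$.

\subsection{Propagation of rough sources}
For $j=1,2,3$ let
\[
S_j:=\{(s,x)\in I\times\Ch:\ |r-2js|\le\delta,\ |y|\le\delta\}.
\]
Functions on $S_j$ are extended by zero, also to $r<b(y)$.

\begin{lemma}\label{lem:transport}
Let $j\in\{1,2,3\}$ and $m\in\mathbb Z$, and let $c^h\to c$ in $L^2(S_j)$. Then
\[
G\big(e^{im\Phi_j/h}\kappa c^h\big)=ie^{im\Phi_j/h}\kappa\,T_mc+o(1),
\]
where $T_m=0$ for $m\ne0,1$, and
\[
T_0c=\int_{-d}^sc(s',r,y)\,ds',\qquad T_1c=\int_{-d}^sc(s',r-2j(s-s'),y)\,ds' .
\]
In particular, the leading term is supported in $I\times\Ch$. Moreover,
\begin{equation}\label{qv}
G(q^hv_j)=\frac{i\I}{2j}v_j+o(1),\qquad G^*(\overline{q^h}v_0)=-\frac{i\overline\I}{2R}v_0+o(1),
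\end{equation}
where the second relation holds in $L^2(I_+\times M)$.
\end{lemma}
\begin{proof}
The operators $G$ and $T_m$ are bounded uniformly in $h$. By density, we may therefore assume that $c^h=c$ is smooth, with compact support in the interior of $S_j$.

For $m=0,1$, the function $W=ie^{im\Phi_j/h}\kappa T_mc$ is smooth and vanishes for $s=-d$. It also vanishes near $\p M$, because the characteristics either stand still or move into $M$. We have $P_hW=-e^{im\Phi_j/h}\kappa c+O(h)$, directly for $m=0$ and by \eqref{WKB} for $m=1$. For $m\ne0,1$, the same holds with
\[
W=\frac{h\,e^{im\Phi_j/h}\kappa c}{(m^2-m)j^2}=O(h).
\]
In all cases $W=-GP_hW$, which proves the first claim.

Taking $m=1$ and $c^h=q^ha_j$ gives the first relation in \eqref{qv}, since $a_j$ is constant along the characteristics. For the second relation, use the same argument backward in time, with
\[
W=-ie^{i\Phi_0/h}\kappa\int_s^{d/R}c(s',r-2R(s'-s),y)\,ds' .
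\]
These characteristics move into $M$ as $s$ decreases.
\end{proof}

\subsection{The second integral identity}
For $\xi\in\C$ and an admissible weight $\phi$, put
\[
\tau(\xi):=\operatorname{diag}\Big(1+\frac{i\xi}2,\ 1+\frac{i\xi}4,\ 1+\frac{i\xi}6\Big),\qquad
\mathcal L_\xi\phi:=\frac d{d\epsilon}\Big|_{\epsilon=0}\phi_{\tau(\epsilon\xi)} ,
\]
where $\epsilon$ is real. The weight $\mathcal L_\xi\phi$ is admissible and real linear in $\xi$.

\begin{proposition}\label{prop:second}
Let $\phi$ be admissible, and put
\[
\psi_x:=\frac{i\I(x)}{2R}\phi+\mathcal L_{\I(x)}\phi .
\]
Then $J_h(\psi)\to0$ as $h\to0$.
\end{proposition}
\begin{proof}
Write $u^l_\alpha=v_\alpha+w^l_\alpha$, $l=1,2$, for the solutions in the two media. By \eqref{D}, equality of the data gives $A_h+B_h=0$, where
\begin{align*}
A_h&:=\Big\langle\int(F_1^h-F_2^h)(u^1_\alpha)\,\phi\,d\alpha,\ U_0\Big\rangle,\\
B_h&:=\Big\langle\int\big(F_2^h(u^1_\alpha)-F_2^h(u^2_\alpha)\big)\phi\,d\alpha,\ U_0\Big\rangle .
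\end{align*}
We compute both terms up to $o(h)$.

\emph{Step 1: the part of $A_h$ outside $\Ch$.} There $u^1_\alpha=w^1_\alpha$, which has norm $O(h|\alpha|)$. For $s\ge-\delta$ we also have $U_0=O(h)$ outside $\Ch$. These times therefore contribute $O(h^2)$.

For $s\le-\delta$ the three pulses are disjoint, so $F_1^h(v_\alpha)=\sum_jF_1^h(\alpha_jv_j)$. At these times \eqref{w} gives
\[
h^{-1}w^1_\alpha=\sum_{j=1}^3G\Big(\alpha_je^{i\Phi_j/h}\Delta(\kappa a_j)+F_1^h(\alpha_jv_j)\Big)+O(h|\alpha|).
\]
Expand the Lipschitz function $\theta\mapsto F_1^h(s,x,\alpha_j\kappa a_je^{i\theta})$ in a Fourier series, and set $\theta=\Phi_j/h$. The coefficients are supported in $S_j$, and they converge in $L^2$ because $t_0$ is regular. By the Bessel and Cauchy--Schwarz inequalities, the terms with $|m|>m_0$ sum to at most $C|\alpha|m_0^{-1/2}$ pointwise. Lemma \ref{lem:transport} applies to the finitely many remaining terms.

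Hence, for each $\alpha$, we have $w^1_\alpha=o(h)$ on $\{s\le-\delta,\ x\notin\Ch\}$. By dominated convergence in $\alpha$, the part of $A_h$ outside $\Ch$ is $o(h)$.

\emph{Step 2: the part of $A_h$ in $\Ch$.} There $(F_1^h-F_2^h)(u^1_\alpha)=q^hu^1_\alpha$. By \eqref{W1} and Lemma \ref{lem:GO},
\[
\int u^1_\alpha\phi\,d\alpha=hG\int F_1^h(u^1_\alpha)\phi\,d\alpha=hGE_h+O(h^2),
\]
where $E_h$ is the right-hand side of \eqref{echo}. Thus
\[
A_h=h\langle E_h,G^*(\overline{q^h}U_0)\rangle+o(h).
\]
The function $E_h$ is supported in $|s|\le\delta$, and $G^*$ involves only later times. We may therefore replace $U_0$ by $v_0$ and apply \eqref{qv}. This gives
\begin{equation}\label{A}
A_h=hJ_h\Big(\frac{i\I}{2R}\phi\Big)+o(h).
\end{equation}

\emph{Step 3: the term $B_h$.} Since $v_\alpha$ is supported in $\Ch$, equation \eqref{w} gives
\[
u^1_\alpha-u^2_\alpha=hG(q^hv_\alpha)+O(h^2|\alpha|).
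\]
Put $\tau:=\tau(h\I(x))$. By \eqref{qv},
\[
u^1_\alpha=v_{\tau\alpha}+w^2_\alpha+o(h)|\alpha|
\]
uniformly in $\alpha$. We cannot differentiate $F_2$, so we move the perturbation onto the weight. For fixed $(s,x)$, a change of variables in $\alpha$ gives
\begin{equation}\label{cov}
\int F_2^h(u^1_\alpha)\phi\,d\alpha=\int F_2^h\big(v_\alpha+w^2_{\tau^{-1}\alpha}\big)\phi_\tau\,d\alpha+o(h).
\end{equation}

The map $\alpha\mapsto w^2_\alpha\in L^2(I\times M)$ is Lipschitz with constant $Ch$. Its weak derivative therefore satisfies $\|\nabla_\alpha w^2_\alpha\|\le Ch$ for almost every $\alpha$. In particular, $\alpha\mapsto w_\alpha^2(s,x)$ lies in $H^1_{\rm loc}(\C^3)$ for almost every $(s,x)$.

Write $\langle\alpha\rangle=(1+|\alpha|^2)^{1/2}$. We have $|\tau^{-1}-\mathrm{Id}|\le Ch$ and $|\phi_\tau|\le C\langle\alpha\rangle^{-9}$. Integrating along the segment from $\alpha$ to $\tau^{-1}\alpha$, and changing variables, we obtain for almost every $(s,x)$
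\[
\int|w^2_{\tau^{-1}\alpha}-w^2_\alpha|\,|\phi_\tau|\,d\alpha\le Ch\int|\nabla_\alpha w^2_\alpha|\,\langle\alpha\rangle^{-8}d\alpha .
\]
By Minkowski's inequality, the right-hand side is $O(h^2)$ in $L^2(I\times M)$. So we may replace $v_\alpha+w^2_{\tau^{-1}\alpha}$ by $u^2_\alpha$ in \eqref{cov}.

Finally, $\phi_\tau=\phi+h\mathcal L_{\I(x)}\phi+O(h^2)$ in every Schwartz seminorm, uniformly in $x$. Therefore
\[
\int\big(F_2^h(u^1_\alpha)-F_2^h(u^2_\alpha)\big)\phi\,d\alpha=h\int F_2^h(v_\alpha)\,\mathcal L_\I\phi\,d\alpha+o(h).
\]
By \eqref{echo} and Lemma \ref{lem:GO}, $B_h=hJ_h(\mathcal L_\I\phi)+o(h)$. Adding this to \eqref{A} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:visible}(ii)}
Let $p$ be a Lebesgue point of both $\I$ and $N(t_0,\cdot,\cdot)$, at which $H:=N(t_0,p,\cdot)\not\equiv0$. Put $\xi:=\I(p)$. Proposition \ref{prop:second}, Lemma \ref{lem:local} and \eqref{dilate} give, for every admissible $\phi$,
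\begin{equation}\label{star}
\frac{i\xi}{2R}\,\E_\phi[H](\mathbf1)+\frac d{d\epsilon}\Big|_{\epsilon=0}\E_\phi[H]\big(\tau(\epsilon\xi)\mathbf1\big)=0 .
\end{equation}
By Lemma \ref{lem:Liouville}, choose $\chi\in\mathcal Z$, of some index $m$, with $\int H\chi\,dz\ne0$. Let $\phi$ be given by \eqref{weight}, and let $k'=k+m(3,-3,1)$ be its index.

The weight $\phi'$ with Fourier transform $\log(|\zeta_1|/|\zeta_3|)\,\hat\phi(\zeta)$ is also admissible. By \eqref{push},
\[
\E_{\phi'}[H](c)=\log|c_1/c_3|\ \E_\phi[H](c).
\]
So \eqref{star}, applied to $\phi'$, reads
\[
-\tfrac13\operatorname{Im}\xi\int H\chi\,dz=0.
\]
Hence $\xi$ is real. The entries of $\tau(\epsilon\xi)$ are then $e^{i\epsilon\xi/(2j)}+O(\epsilon^2)$. Since $\phi$ has index $k'$, equation \eqref{star} for $\phi$ becomes
\[
\frac{i\xi}2\Big(\frac1R+k_1'+\frac{k_2'}2+\frac{k_3'}3\Big)\int H\chi\,dz=0 .
\]
The bracket is not zero, because $R\ge7$ and $k_1'+k_2'/2+k_3'/3\in\frac16\mathbb Z$. So $\xi=0$. We have proved that, for almost every $t_0$ and every channel $\Ch$,
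\begin{equation}\label{Izero}
\I=0\quad\text{almost everywhere on }\{x\in\Ch:\ N(t_0,x,\cdot)\not\equiv0\}.
\end{equation}

For almost every $y$, the function $\I(\cdot,y)$ is Lipschitz with derivative $q(t_0,\cdot,y)$. The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Hence $q(t_0,\cdot)=0$ almost everywhere on the set in \eqref{Izero}. Countably many channels cover $M_\Gamma$, and (ii) follows. \qed

\subsection{Small inputs}
We prove the last assertion of Theorem \ref{thm:visible}. The data entered only through two identities at $(t_0,p)$: the equation $\E_\phi[N_1-N_2](\mathbf1)=0$, and \eqref{star}. We have $\|f_\alpha\|_{L^\infty}\le C|\alpha|$, with $C$ independent of $h,\delta,a$. Hence the proofs above give these identities for all admissible $\phi$ supported in a sufficiently small ball.

Let $\phi$ be admissible with compact support, and apply either identity to $\phi_{\rho\,\mathrm{Id}}$, $\rho>0$. Dilations commute with $\mathcal L_\xi$. By \eqref{dilate} and the analyticity of $N_j(t_0,p,\cdot)$, the left-hand side is real analytic in $\rho$. It vanishes for small $\rho$, and hence for $\rho=1$.

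The conclusions (i) and (ii) required only weights with an index $k'=k+m(3,-3,1)$, where $m$ comes from Lemma \ref{lem:Liouville} and does not depend on $R$. For large $R$ all entries of $k'$ are nonzero, and then every Schwartz function of index $k'$ is admissible. Radial cut-offs approximate such a weight, in the Schwartz topology, by compactly supported weights of the same index. The identities pass to the limit. This gives first (i) and then (ii). \qed

\section{Proof of Theorem \ref{thm:stability} and Theorem \ref{thm:global}}\label{sec:stab}

\subsection{Proof of the stability estimate}
We may assume that $\varepsilon$ is small, since $|N_1-N_2|\le2LA$ for $|z|\le A$. Finitely many compact subsets of channels cover the projection of $K$ to $M$. So $R$ and the constants of Section \ref{sec:N} can be chosen uniformly for $(t_0,p)\in K$. Put $H:=(N_1-N_2)(t_0,p,\cdot)$.

Choose $a$ equal to $1$ on the box of half-width $\delta-\delta^2$, with derivatives of order $l$ bounded by $C_l\delta^{-2l}$. Take $h=\delta^{n+6}$. Then $\|f_j\|_{C^\sigma}\le Ch^{-2\sigma}$, so the values of $\mathcal D_h(\phi)$ for the two media differ by at most $C\varepsilon h^{-1-4\sigma}\|\phi\|_*$.

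Now consider the difference of the two integrands in $J_h(\phi)$. It vanishes outside $D_\delta$, and it is bounded by $C\|\phi\|_*$. On $D_{\delta-\delta^2}$ it differs from $\E_\phi[H](\mathbf1)$ by at most $C\delta^\vartheta\|\phi\|_*$. Also $|D_\delta\setminus D_{\delta-\delta^2}|\le C\delta^{n+2}$. For $\chi\in\mathcal Z$ and $\phi$ as in \eqref{weight}, Proposition \ref{prop:first} therefore gives
\[
\Big|\int H\chi\,dz\Big|\le C\|\phi\|_*\Big(\delta^\vartheta+\delta^{-n-1}\big(h\delta^{-4}+\varepsilon h^{-1-4\sigma}\big)\Big).
\]
Set $\nu:=n+2+(n+6)(1+4\sigma)$ and $\delta:=\varepsilon^{1/\nu}$. Then
\begin{equation}\label{band}
\Big|\int H\chi\,dz\Big|\le C\|\phi\|_*\,\varepsilon^{\vartheta/\nu}.
\end{equation}

It remains to make Lemma \ref{lem:Liouville} quantitative. Let $\eta$ be a Schwartz function with $\hat\eta\in C_c^\infty(\C)$ and $\hat\eta=1$ near $0$, and put $\eta_\rho(z):=\rho^2\eta(\rho z)$. For $\rho\ge1$ and $|z_0|\le A$, take
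\[
\chi(z)=(\eta_\rho-\eta_{1/\rho})(z_0-z).
\]
The function $\hat\phi$ in \eqref{weight} is then supported where $(C\rho)^{-1}\le|\zeta_j|\le C\rho$. Its derivatives of order at most $8$ are $O(\rho^8)$. Hence $|\phi|\le C\rho^{14}\langle\alpha\rangle^{-8}$, and so $\|\phi\|_*\le C\rho^{14}$.

Since $H$ is Lipschitz,
\[
|H-H*\eta_\rho|\le C/\rho,\qquad|\nabla^2(H*\eta_{1/\rho})|\le C/\rho .
\]
Together with \eqref{band}, these bounds give a real affine map $H_0:\C\to\C$ such that, for $|z|\le A$,
\[
|H(z)-H_0(z)|\le C\big(\rho^{-1}+\rho^{14}\varepsilon^{\vartheta/\nu}\big).
\]
Put $\mu:=\vartheta/(30\nu)$ and $\rho:=\varepsilon^{-2\mu}$. The right-hand side is then $C\varepsilon^{2\mu}$.

Because $|H(z)|\le2L|z|^2$, we have $|H_0|\le C\varepsilon^{2\mu}$ on the disc $|z|\le\varepsilon^\mu$. Thus $|H_0(0)|+|\nabla H_0|\le C\varepsilon^\mu$. It follows that $|H|\le C\varepsilon^\mu$ for $|z|\le A$. \qed

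\subsection{Proof of Theorem \ref{thm:global}}
We first check that $M_\Gamma$ has full measure in each case.

(a) The segment from a point of $\Gamma$ to $p\in\Omega$ lies in $\Omega$, apart from its initial point, and it is transversal to $\Gamma$. Nearby parallel segments, prolonged slightly beyond $p$, form a channel. So $M_\Gamma=\Omega$.

(b) Fix $x_0\in\Gamma$. By strict convexity, every interior point $p$ is joined to $x_0$ by a minimizing geodesic that meets $\p M$ only at $x_0$, and does so transversally. By Sard's theorem, for almost every $p$ the endpoints are not conjugate. Then no point of this geodesic is conjugate to $p$. The same holds for a point $p'$ slightly beyond $p$ on its prolongation. Geodesic polar coordinates centered at $p'$, with $r$ equal to minus the radius, define a channel that contains $p$.

(c) The cut locus of $\p M$ has measure zero. Boundary normal coordinates give a channel around the shortest geodesic from $\p M$ to any other interior point.

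Theorem \ref{thm:visible} now gives the first assertion. For the second, let $t_0$ be a time at which \eqref{Izero} holds and $N_1(t_0,x,\cdot)\not\equiv0$ for almost every $x\in\mathcal O$. Extend $q:=(q_1-q_2)(t_0,\cdot)$ by zero to $\R^n$.

Fix a direction, and apply \eqref{Izero} to the channels of parallel segments in that direction. On almost every such line entering $\Omega$ through $\Gamma$, the primitive $\I$ vanishes near the exit point. So $q$ has integral zero over the line.

By strict convexity, there is a ball $B_0$ close to $\Gamma$ and disjoint from $\overline\Omega$, such that every ray from $B_0$ that meets $\Omega$ enters it through $\Gamma$. Indeed, otherwise a limit of such rays would give a segment in $\p\Omega$. Thus both $q|_{B_0}$ and the X-ray transform of $q$ on the lines meeting $B_0$ vanish.

We use the following result of Ilmavirta and M\"onkk\"onen \cite{IM}. If $n\ge2$, and a compactly supported distribution on $\R^n$ vanishes on a nonempty open set, and its X-ray transform vanishes on the lines meeting that set, then the distribution is zero. Hence $q=0$. \qed

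\end{document}
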